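\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The $n^2$ barrier]{Formulas for phase invariants and the $n^2$ barrier in crystallography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Direct methods estimate the phases of the structure factors of a crystal from its diffraction intensities. For $n$ equal atoms in random positions, we show that the number of intensities needed by a formula of low degree has a threshold at $n^2$. Given any $M\ll n^2$ intensities, known exactly, the best polynomial estimate of a triplet invariant in degrees up to $c(n^2/M)^{1/12}$ is asymptotically Cochran's estimate of 1955, which explains only a fraction $O(1/n)$ of the variance. Rational formulas of these degrees fail too, in the sense that they do not hold even approximately once the denominator is cleared. Given the $M\ge n^{2+\delta}$ intensities of lowest order, an explicit polynomial of bounded degree recovers the invariant with error tending to zero, even from noisy data.
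\end{abstract}

\maketitle

\section{Introduction}

Consider a crystal with space group P1 whose unit cell holds $n$ equal point atoms, with fractional coordinates $r_1,\dots,r_n\in\bR^d/\bZ^d$. For a nonzero vector $v\in\bZ^d$ write $\chi_v(r)=\exp(2\pi i\,v\cdot r)$. The normalized structure factor and the intensity at $v$ are
\[
E_v=\frac1{\sqrt n}\sum_{j=1}^n\chi_v(r_j),\qquad I_v=E_vE_{-v}=|E_v|^2 .
\]
An experiment measures $I_v$ for $v$ in a finite set $V=-V$ of nonzero vectors. We call these intensities the observables. To locate the atoms one also needs the phases of the $E_v$. Direct methods reach them through products that do not depend on the origin, above all the triplet invariants
\[
T=\operatorname{Re}\,(E_{h_1}E_{h_2}E_{h_3}),\qquad h_1+h_2+h_3=0 .
\]
We assume throughout that the six vectors $\pm h_i$ are distinct.

Hauptman asked whether $T$ can be written in terms of intensities for every $n$. Buhler and Reichstein \cite{BR} proved that it is a rational function of $O(n^2)$ of them, and that for $n\ge4$ there is no polynomial formula. Their algorithms were practical only for $n\le 4$. A crystallographer, however, does not need an identity. What is needed is a formula of manageable degree that is nearly right for most crystals and uses only the intensities that were measured. At a fixed resolution the number of these is proportional to $n$. Our purpose is to decide when such a formula exists.

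We use the standard model of the subject, in which $r_1,\dots,r_n$ are independent and uniformly distributed. Put $\langle f,g\rangle=\bE f\bar g$ and $\|f\|^2=\langle f,f\rangle$. Let $\cP_D(V)$ be the space of polynomials of degree at most $D$ in the $I_v$, $v\in V$. The orthogonal projection $T_D$ of $T$ on $\cP_D(V)$ is the formula of degree at most $D$ with the smallest mean square error. Note that $\|T\|^2\to1/2$ as $n\to\infty$.

\begin{example}
Cochran \cite{Co} found that, given the three magnitudes $|E_{h_i}|$, the phase $\phi$ of $E_{h_1}E_{h_2}E_{h_3}$ has density roughly proportional to $\exp(2n^{-1/2}|E_{h_1}E_{h_2}E_{h_3}|\cos\phi)$. To leading order this gives
\[
T\approx n^{-1/2}I_{h_1}I_{h_2}I_{h_3}.
\]
The right side has mean square $(8+o(1))/n$, so the estimate fades as $n$ grows. Hauptman's neighborhoods \cite{Ha} and Giacovazzo's representations \cite{Gi,Ca} were designed to strengthen it by bringing in more intensities.
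\end{example}

\begin{example}\label{ex.KH}
Karle and Hauptman \cite{KH} and Vaughan \cite{Va} found formulas whose main term is
\[
T\approx \tfrac12n^{3/2}\cdot\operatorname*{average}_v\ (I_v-1)(I_{v-h_1}-1)(I_{v+h_2}-1).
\]
This becomes accurate when the average is taken over many more than $n^3$ vectors $v$.
\end{example}

We show that these two examples are typical of the two sides of a threshold, which lies at $n^2$ observables.

\begin{thm}\label{thm.main}
There are absolute constants $c,C>0$ for which the following holds. In parts (1) and (2), let $V$ be any set of at most $M$ vectors that contains the $h_i$, where $M\ge n$, and let
\[
3\le D\le c\,(n^2/M)^{1/12}.
\]

(1) (Theorem~\ref{thm.cochran}) The best formula of degree at most $D$ satisfies
\[
\bigl\|T_D-n^{-1/2}I_{h_1}I_{h_2}I_{h_3}\bigr\|\le C\,n^{-1/2}\,(M/n^2)^{1/2}.
\]

(2) (Corollary~\ref{cor.rational}) For all $P,Q\in\cP_D(V)$,
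\[
\|QT-P\|^2\ge(1-CD^6/n)\,\|QT\|^2 .
\]

(3) (Theorem~\ref{thm.many}) Fix $h_1,h_2,h_3$ and $\delta>0$. Let $V$ consist of the nonzero lattice vectors in a ball about the origin, with $|V|\ge n^{2+\delta}$. Then there is an explicit polynomial $F$ in the observables, of degree $O(1+1/\delta)$, such that $\|F-T\|\to0$ as $n\to\infty$.
\end{thm}

Thus the share of $\|T\|^2$ that a formula of bounded degree can capture is $(16+o(1))/n$ when $M=o(n^2)$, and $1-o(1)$ when $M\ge n^{2+\delta}$. At any fixed resolution, no polynomial of degree below a constant times $n^{1/12}$ improves on Cochran's estimate to leading order. This is so although the data are exact, and however the reflections are chosen. The cause is not a lack of information; see Remark~\ref{rem.exact}. The underlying result, Theorem~\ref{thm.orth}, applies to structure invariants of higher order as well.

The quantity $n^2/M$ is the density of peaks in the Patterson function. Elser, Lan and Bendory \cite{ELB} proposed it as the measure of difficulty of the phase problem, having observed running times that grow exponentially with it. Rigorous work has been on the positive side. Prony's method recovers point masses from $O(n^2)$ magnitudes \cite{BP}, and Zhang and Zhang \cite{ZZ} prove quantitative stability on a grid of $M$ points for $n$ up to order $\sqrt M$. Bendory and Edidin \cite{BE} discuss the gaps in the theory. There are hardness results for sparse phase retrieval from Gaussian measurements (see \cite{LBP}), but that is a different problem. We know of no earlier average-case lower bound for the crystallographic one.

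Lower bounds against polynomials of low degree are a standard form of evidence for computational hardness \cite{We}. For estimation they go back to Schramm and Wein \cite{SW}, who used cumulants. We follow Sohn and Wein \cite{SoW} in expanding an estimator in orthogonal functions of the hidden variables; see \cite{CGGV,Sk} for related methods. The generating function of Section~\ref{sec.mono} is classical in crystallography \cite{Kl,Br}, and the cancellation in Lemma~\ref{lem.expand} is an instance of the linked cluster theorem. The main new step is Lemma~\ref{lem.count}, which shows that each factor $1/n$ in the expansion is accompanied by at most one freely chosen reflection.

The paper is arranged as follows. Section~\ref{sec.mono} introduces an orthogonal basis of symmetric functions. In Section~\ref{sec.avg} we average over phases and estimate the resulting series. Parts (1) and (2) of Theorem~\ref{thm.main} are proved in Section~\ref{sec.few}, and part (3) in Section~\ref{sec.many}. Section~\ref{sec.noise} treats noisy data and exact formulas.

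Our lower bounds are unconditional, but they concern formulas of low degree and not arbitrary algorithms. They are also asymptotic: the constant $c$ is far too small to say anything about a particular crystal. We do not claim that the exponent $1/12$ is optimal. The experiments of \cite{ELB} suggest that the degree needed in part (1) is about $n^2/M$, and this remains open.

\section{Monomial symmetric functions}\label{sec.mono}

Put $\eps=n^{-1/2}$, $(n)_s=n(n-1)\cdots(n-s+1)$ and $\theta_s=n^s/(n)_s$.

By a \emph{multiset} we mean a finite multiset $\beta$ of nonzero vectors of $\bZ^d$. We write $|\beta|$ for its size, $\beta!$ for the product of the factorials of its multiplicities, and $\bar\beta$ for the multiset of negatives of its entries. The product of the $E_v$ over the entries of $\beta$ is $E^\beta$, and similarly for other families of variables.

The \emph{charge} of $\beta$ is what remains after pairs $\{v,-v\}$ have been removed for as long as possible. If nothing remains, $\beta$ is \emph{balanced}. A polynomial in the $E_v$ has charge $\gamma$ if all its monomials do, that is, if it is $E^\gamma$ times a polynomial in the intensities.

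For $\beta=\{v_1,\dots,v_s\}$ with $s\le n$, define
\[
W_\beta=\frac{n^{s/2}}{(n)_s}\sum_{j_1,\dots,j_s\ \text{distinct}}\chi_{v_1}(r_{j_1})\cdots\chi_{v_s}(r_{j_s}).
\]
These are multiples of the monomial symmetric functions of the atoms. Since distinct characters of $(\bR^d/\bZ^d)^n$ are orthogonal, so are the $W_\beta$, and
\begin{equation}\label{e.norm}
\|W_\beta\|^2=\theta_{|\beta|}\,\beta!\,.
\end{equation}

Let $\pi$ be a partition of $\{1,\dots,s\}$. Suppose that the $v_a$ add up to zero on $p$ of its blocks, and let $\beta(\pi)$ be the multiset of their sums over the other $q$ blocks. Sorting the terms of a product of structure factors according to which atoms coincide gives
\begin{equation}\label{e.sort}
E_{v_1}\cdots E_{v_s}=\eps^s\sum_\pi (n)_{p+q}\,n^{-q/2}\,W_{\beta(\pi)} .
\end{equation}
So a polynomial of degree $N\le n$ in the $E_v$ is a combination of the $W_\beta$ with $|\beta|\le N$. We also have $I_v-1=n^{-1}\sum_{i\ne j}\chi_v(r_i)\chi_{-v}(r_j)$. Hence a product of factors $I_v-1$ is given by \eqref{e.sort} with the sum restricted to partitions that separate the two indices belonging to each factor.

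Put $\tau=\{h_1,h_2,h_3\}$ and $J_i=I_{h_i}-1$. For $K\subset\{1,2,3\}$ let $\alpha_K=\{\pm h_i: i\in K\}$. Then
\begin{equation}\label{e.triplet}
E^\tau=\theta_3^{-1}W_\tau+\eps\,(1+J_1+J_2+J_3),\qquad
\Bigl\|\prod_{i\in K}J_i-W_{\alpha_K}\Bigr\|=O(\eps).
\end{equation}
The first formula is \eqref{e.sort}. For the second, note that the term of $\pi$ in \eqref{e.sort} has norm $O(n^{p+q/2-s/2})$. Here every block with sum zero has at least three elements, so this norm is $O(\eps)$ unless all blocks are singletons. The values of $\|T\|$ and $\|I_{h_1}I_{h_2}I_{h_3}\|$ quoted in the introduction follow from \eqref{e.triplet}.

Recall that the joint cumulant of random variables $X_1,\dots,X_s$ is
\[
\kappa(X_1,\dots,X_s)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\bE\prod_{a\in B}X_a .
\]
It is multilinear, and it vanishes if the variables fall into two nonempty independent groups. If all $|X_a|=1$, then
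\begin{equation}\label{e.cum}
|\kappa(X_1,\dots,X_s)|\le 2^{s-1}(s-1)!\,.
\end{equation}
Indeed, $\sum_\pi(|\pi|-1)!$ counts cyclically ordered partitions, and each of these arises by cutting up an ordering of $\{1,\dots,s\}$ that begins with $1$.

We abbreviate $\kappa(\chi_{u_1},\dots,\chi_{u_s})$ to $\kappa(u_1,\dots,u_s)$. This is zero unless $u_1+\dots+u_s=0$. Introduce variables $\xi_v$ for $v\in V$, set $\xi_v=0$ for $v\notin V$, and define formal power series
\begin{align*}
H_2&=\frac12\sum_{v\in V}\xi_v\xi_{-v},\\
H&=\sum_{s\ge3}\frac{\eps^{s-2}}{s!}\sum_{u\in V^s}\kappa(u_1,\dots,u_s)\,\xi_{u_1}\cdots\xi_{u_s},\\
\eta_v&=\xi_v+\sum_{s\ge2}\frac{\eps^{s-1}}{s!}\sum_{u\in V^s}\kappa(-v,u_1,\dots,u_s)\,\xi_{u_1}\cdots\xi_{u_s}\qquad(v\ne0).
\end{align*}

\begin{lem}\label{lem.gen}
If $|\beta|\le n$, then
\[
\bE\Bigl(\overline{W_\beta}\,\exp\sum_{v\in V}\xi_vE_v\Bigr)=e^{H_2+H}\,\eta^\beta .
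\]
\end{lem}

\begin{proof}
Put $\xi(r)=\sum_v\xi_v\chi_v(r)$ and $\mu_v=\int\chi_{-v}\,e^{\eps\xi}\,dr$, where $\chi_0=1$. The exponential on the left is $\prod_je^{\eps\xi(r_j)}$. By independence, the left side equals $\mu_0^n\prod_{v\in\beta}\mu_v/(\eps\mu_0)$. The cumulant expansion of $\log\mu_0$ gives $n\log\mu_0=H_2+H$. Differentiating the cumulant expansion of $\log\int\exp(\eps\xi+y\chi_{-v})\,dr$ at $y=0$ gives $\mu_v/\mu_0=\eps\eta_v$.
\end{proof}

\section{Averaging over phases}\label{sec.avg}

Fix a multiset $\gamma$ with entries in $V$ that equals its own charge. For a power series $X$ in the $\xi_v$, let $[X]_\gamma$ be the sum of its terms of charge $\gamma$, and let $[X]$ be the sum of its balanced terms. In this section we estimate the series
\[
R_\beta=[e^H\eta^\beta]_\gamma\,/\,[e^H].
\]
The division by $[e^H]$ matters: it cancels terms that would otherwise be far too numerous.

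Enumerate each multiset once and for all, say $\beta=\{v_1,\dots,v_s\}$. A \emph{diagram} for $\beta$ consists of a subset $S\subset\{1,\dots,s\}$, with $v_a\in V$ for $a\notin S$, and a list of tuples of elements of $V$. The tuples are called \emph{vertices} and their entries are called \emph{legs}. The list is made up of
\begin{itemize}
\item one \emph{bound} vertex for each $a\in S$, in increasing order of $a$, with at least two legs and with sum $v_a$, followed by
\item $m\ge0$ \emph{free} vertices, each with at least three legs and with sum $0$.
\end{itemize}
The \emph{output} $\alpha$ is the multiset formed by the legs and the $v_a$ with $a\notin S$. We impose two conditions.
\begin{itemize}
\item[(D1)] $\alpha$ has charge $\gamma$.
\item[(D2)] For each nonempty set of free vertices, one of their legs is equal up to sign to an entry of $\alpha+\bar\gamma$ that is not one of their legs.
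\end{itemize}
The \emph{order} of a bound vertex is its number of legs minus $1$, and that of a free vertex is its number of legs minus $2$. The order $j$ of the diagram is the sum of these positive integers. If there are $L$ legs in all, then
\begin{equation}\label{e.sizes}
|S|+m\le j,\qquad L+|S|=j+2(|S|+m)\le3j,\qquad|\alpha|=|\beta|+j+2m .
\end{equation}

\begin{lem}\label{lem.expand}
We have $R_\beta=\sum_{j\ge0}\eps^j\sum_\alpha C_j(\beta,\alpha)\,\xi^\alpha$, where $|C_j(\beta,\alpha)|$ is at most $16^j$ times the number of diagrams for $\beta$ with order $j$ and output $\alpha$. Moreover $C_0(\beta,\alpha)$ is $1$ if $\alpha=\beta$ is a multiset in $V$ of charge $\gamma$, and is $0$ otherwise.
\end{lem}

\begin{proof}
Let $z_v$, $v\in V$, be uniform on the unit circle, with $z_{-v}=z_v^{-1}$ and otherwise independent. Substituting $z_v\xi_v$ for $\xi_v$ turns a series $X$ into a random series with expectation $[X]$. Since $\xi^{\bar\gamma}[X]_\gamma=[\xi^{\bar\gamma}X]$, we get
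\[
\xi^{\bar\gamma}R_\beta=\frac{\partial}{\partial y}\log\bigl[\exp(H+y\,\xi^{\bar\gamma}\eta^\beta)\bigr]\Big|_{y=0}
=\sum_{m\ge0}\frac1{m!}\,\kappa(\xi^{\bar\gamma}\eta^\beta,\underbrace{H,\dots,H}_m),
\]
where the cumulants are taken with respect to $z$.

Expand by multilinearity. Choosing a term of $\eta_{v_a}$ other than the first amounts to choosing a bound vertex. Choosing a term of $H$ amounts to choosing a free vertex. The resulting power of $\eps$ is the order. The cumulant of the $m+1$ chosen monomials vanishes unless their product is balanced, which is (D1). By independence it also vanishes unless (D2) holds.

By \eqref{e.cum}, this cumulant divided by $m!$ has a coefficient of absolute value at most $2^m$, and a vertex with $k$ legs contributes a factor at most $2^k$. The product is at most $2^{m+L}\le16^j$. A diagram of order $0$ has no vertices, which gives the last assertion.
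\end{proof}

\begin{lem}\label{lem.count}
Let $|V|\le M$, $j\ge1$ and $N\ge\max(1,|\gamma|)$. Consider only diagrams of order $j$ whose output has size at most $N$.

(a) The number of diagrams for a given $\beta$ is at most $(32N^3)^jM^{\lfloor j/2\rfloor}$. If the charge of $\beta$ is not $\gamma$, the exponent of $M$ can be lowered to $\lfloor(j-1)/2\rfloor$.

(b) For a given $\alpha$, the sum of $\alpha!/\beta!$ over all $\beta$ and all diagrams for $\beta$ with output $\alpha$ is at most $(4N^3)^j$.
\end{lem}

\begin{proof}
The \emph{shape} of a diagram is the list of orders of its vertices together with the number $|S|$. There are at most $2^{j-1}(j+1)\le4^j$ shapes.

\smallskip
(a) The entries of $\alpha+\bar\gamma$ are the legs and the \emph{fixed entries}, namely the $v_a$ with $a\notin S$ and the entries of $\bar\gamma$. By (D1) we can match all these entries in pairs with opposite values. Given such a matching, form a graph on the vertices of the diagram, with an edge (possibly a loop) for each matched pair of legs. A leg matched with a fixed entry is called an \emph{end}. Give the bound vertex of each $a\in S$ one further end, with value $-v_a$. Now the values at every vertex add up to zero, and a vertex of order $i$ has valence $i+2$, counting ends.

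Choose the matching so that the number of components without ends is as small as possible. We claim that this number is zero. Suppose that $\Gamma$ is a component without ends. Its vertices are free, and its legs are matched among themselves. By (D2) there is an edge $\{x,y\}$ of $\Gamma$ and a matched pair $\{x',y'\}$ outside $\Gamma$ such that $x,x'$ have a common value $u$ and $y,y'$ have value $-u$. This edge is not a bridge, for otherwise adding the values on one side of it would give $u=0$. Rematch $x$ with $y'$ and $x'$ with $y$. The graph $\Gamma$ stays connected, and one of the following happens.
\begin{itemize}
\item If $x'$ and $y'$ are both legs, $\Gamma$ merges with their component.
\item If exactly one is a leg, $\Gamma$ merges with its component and the result has an end.
\item If neither is a leg, $\Gamma$ acquires two ends.
\end{itemize}
In each case the number of components without ends goes down. This proves the claim.

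The values of the ends of a component are nonzero and add up to zero, so every component has at least two ends. A component with $p$ vertices, $e$ edges, $b$ ends and total order $i$ satisfies $2e+b=i+2p$. Its cycle rank is therefore
\[
e-p+1=\frac{i-(b-2)}2 .
\]
Hence the cycle rank of the whole graph is at most $j/2$, and at most $(j-1)/2$ if some component has three or more ends. The multiset $\beta+\bar\gamma$ consists of the negatives of the values of the ends, together with matched pairs of fixed entries. If every component has exactly two ends, it is balanced, and so $\beta$ has charge $\gamma$.

It remains to count. By \eqref{e.sizes}, $|\beta|\le N$. Choose the shape, then $S$ in at most $N^{|S|}$ ways, then the partner of each leg in at most $(2N)^L$ ways. These choices determine the graph and the values of its ends. Choose the values on the edges outside a spanning forest, in at most $M$ ways for each such edge. The equations at the vertices then determine the remaining values. Since $L+|S|\le3j$, part (a) follows.

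\smallskip
(b) Fix the shape and the sequence $w$ of values of the $L$ legs. Let $\nu$ be what is left of $\alpha$ when these values are removed. Then $\beta$ is determined, since it consists of $\nu$ and the sums of the bound vertices. The positions of these sums in the enumeration of $\beta$ can be chosen in at most $\beta!/\nu!$ ways. So this shape and this $w$ contribute at most $\alpha!/\nu!$. That is the number of ways to pick $L$ distinct entries of $\alpha$, in order, with values $w$. Its sum over $w$ is at most $N^L\le N^{3j}$.
\end{proof}

For a finitely supported function $\lambda$ on multisets, put
\[
\|\lambda\|_*^2=\sum_\alpha\frac{|\lambda_\alpha|^2}{\alpha!},\qquad
(C_j\lambda)_\beta=\sum_\alpha C_j(\beta,\alpha)\lambda_\alpha .
\]
Let $\lambda'$ denote the restriction of $\lambda$ to multisets whose charge is not $\gamma$.

\begin{prop}\label{prop.op}
With $M,j,N$ as in Lemma~\ref{lem.count}, put $A=512N^3$. If $\lambda$ is supported on multisets of size at most $N$, then
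\[
\|C_j\lambda\|_*\le A^jM^{\frac12\lfloor j/2\rfloor}\|\lambda\|_*,\qquad
\|(C_j\lambda)'\|_*\le A^jM^{\frac12\lfloor (j-1)/2\rfloor}\|\lambda\|_* .
\]
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality, with sums over $|\alpha|\le N$,
\[
\frac{|(C_j\lambda)_\beta|^2}{\beta!}\le\Bigl(\sum_\alpha|C_j(\beta,\alpha)|\Bigr)
\Bigl(\sum_\alpha|C_j(\beta,\alpha)|\,\frac{\alpha!}{\beta!}\cdot\frac{|\lambda_\alpha|^2}{\alpha!}\Bigr).
\]
Bound the first factor by Lemmas~\ref{lem.expand} and~\ref{lem.count}(a). Then sum over $\beta$ and use Lemma~\ref{lem.count}(b).
\end{proof}

\section{Few observables}\label{sec.few}

If the phases of the structure factors were independent and uniform, polynomials of different charges would be orthogonal. The main result of this section says that below the threshold this is nearly true for all polynomials of low degree, however many terms they have.

\begin{thm}\label{thm.orth}
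Suppose that $|V|\le M$, $M\ge n$, $N\ge1$ and $N^{12}M\le2^{-44}n^2$. Let $f$ and $g$ be polynomials of degree at most $N$ in the $E_v$, $v\in V$, that have distinct charges. Then
\[
|\langle f,g\rangle|\le2^{13}N^3n^{-1/2}\,\|f\|\,\|g\| .
\]
\end{thm}

\begin{proof}
Put $\omega=\sqrt M/n$ and $A=512N^3$. The hypotheses give $\eps\le\omega$ and $A^2\omega\le1/16$. They also give $N^2\le n$, so that $1\le\theta_s\le2$ for $s\le N$.

Let $\gamma$ be the charge of $f$, and put $a_\beta=\langle f,W_\beta\rangle$ for $|\beta|\le N$. By \eqref{e.norm},
\[
\|f\|^2=\sum_\beta\frac{|a_\beta|^2}{\theta_{|\beta|}\,\beta!},\qquad\text{so}\qquad\|a\|_*\le\sqrt2\,\|f\| .
\]
Let $f(\partial)$ be the differential operator obtained by replacing each $E_v$ by $\partial/\partial\xi_v$. Lemma~\ref{lem.gen} says that $a_\beta$ is the value of $f(\partial)(e^{H_2+H}\eta^\beta)$ at $\xi=0$. Only terms of charge $\gamma$ contribute. As $H_2$ is balanced, these terms add up to $[e^{H_2+H}]\,R_\beta$. For $\alpha$ in $V$ of charge $\gamma$, define
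\[
\lambda_\alpha=f(\partial)\bigl([e^{H_2+H}]\,\xi^\alpha\bigr)\big|_{\xi=0},
\]
and put $\lambda_\alpha=0$ for all other $\alpha$. Then $\lambda_\alpha=0$ for $|\alpha|>N$, and Lemma~\ref{lem.expand} gives
\begin{equation}\label{e.a}
a=\lambda+\sum_{j\ge1}\eps^jC_j\lambda .
\end{equation}
Apply Proposition~\ref{prop.op}, separating even and odd $j$. This gives
\[
\|a-\lambda\|_*\le\Bigl(\sum_{i\ge1}(A^2\omega)^i+A\eps\sum_{i\ge0}(A^2\omega)^i\Bigr)\|\lambda\|_*\le\tfrac12\|\lambda\|_* .
\]
Hence
\begin{equation}\label{e.lambda}
\|\lambda\|_*\le2\|a\|_*\le3\|f\| .
\end{equation}
Since $\lambda'=0$, the second estimate of the proposition gives
\[
\|a'\|_*\le(A\eps+A^2\eps^2)\sum_{i\ge0}(A^2\omega)^i\,\|\lambda\|_*\le6A\eps\,\|f\| .
\]
Thus $f$ lies within $6A\eps\|f\|$ of the span of the $W_\beta$ of charge $\gamma$. The same holds for $g$ and its charge. The two spans are orthogonal, so $|\langle f,g\rangle|\le12A\eps\|f\|\,\|g\|$.
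\end{proof}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm.main}(1), with $c=2^{-44/12}/3$. Then Theorem~\ref{thm.orth} applies for every $N\le2D+3$. Implied constants are absolute.

\begin{cor}\label{cor.rational}
If $P,Q\in\cP_D(V)$, then $\|QT-P\|^2\ge(1-O(D^6/n))\|QT\|^2$.
\end{cor}

\begin{proof}
Take $N=2D+3$ and $\zeta=2^{13}N^3\eps$, so that $\zeta\le1/2$. The polynomials $f=QE^\tau$, $g=QE^{\bar\tau}$ and $P$ have three different charges. Also $\|f\|=\|g\|$ and $QT=(f+g)/2$. By the theorem, $\|QT\|^2\ge\frac12(1-\zeta)\|f\|^2\ge\frac14\|f\|^2$, and
\[
|\langle QT,P\rangle|\le\zeta\|f\|\,\|P\|\le2\zeta\|QT\|\,\|P\| .
\]
It follows that $\|QT-P\|^2\ge(1-4\zeta^2)\|QT\|^2$.
\end{proof}

Keeping one more term of \eqref{e.a} identifies the best polynomial formula.

\begin{thm}\label{thm.cochran}
We have $\|T_D-n^{-1/2}I_{h_1}I_{h_2}I_{h_3}\|=O(M^{1/2}n^{-3/2})$.
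\end{thm}

\begin{proof}
Let $f\in\cP_D(V)$ have norm $1$. Use the notation of the proof of Theorem~\ref{thm.orth}, with $N=2D$ and $\gamma$ empty. Suppose that $|\beta|\le6$. By \eqref{e.sizes}, a diagram for $\beta$ of order $j$ has $j\equiv|\beta|\pmod2$, and its output has size at most $6+3j$. To estimate $(C_j\lambda)_\beta$ we may therefore apply Proposition~\ref{prop.op} with $A$ replaced by $A_j=\min(A,512(6+3j)^3)$. For $j=2i$ or $j=2i+1$, with $i\ge1$, this and \eqref{e.lambda} give
\[
\eps^j|(C_j\lambda)_\beta|\le3\sqrt{6!}\,(A_j\eps)^{j-2i}(A_j^2\omega)^i
\le3\sqrt{6!}\;\eps^{j-2i}\,\omega\,A_j^3\,16^{1-i}.
\]
Since $A_j$ grows at most polynomially in $j$, we can sum over $i$ and obtain
\begin{equation}\label{e.two}
a_{\alpha_K}=\lambda_{\alpha_K}+O(\omega),\qquad a_\tau=\eps\,(C_1\lambda)_\tau+O(\eps\omega).
\end{equation}

We compute the term of order $1$ in $R_\tau$. A diagram of order $1$ has a single vertex, and no two of the $h_i$ are opposite. If the vertex is free, (D1) forces its legs to be $-h_1,-h_2,-h_3$. The $3!$ orderings together contribute $\xi^{\alpha_{\{1,2,3\}}}$. If the vertex is bound, say to $h_1$, its legs must be $-h_2,-h_3$. The two orderings together contribute $\xi^{\alpha_{\{2,3\}}}$. Hence $(C_1\lambda)_\tau=\sum_{|K|\ge2}\lambda_{\alpha_K}$, and \eqref{e.two} becomes
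\[
\Bigl\langle f,\ W_\tau-\eps\sum_{|K|\ge2}W_{\alpha_K}\Bigr\rangle=O(\eps\omega).
\]
On the other hand, \eqref{e.triplet} shows that
\[
E^\tau-\eps I_{h_1}I_{h_2}I_{h_3}=\theta_3^{-1}W_\tau-\eps\sum_{|K|\ge2}\prod_{i\in K}J_i ,
\]
and that this differs from $W_\tau-\eps\sum_{|K|\ge2}W_{\alpha_K}$ by $O(\eps^2)$ in norm. As $\eps\le\omega$, its inner product with $f$ is $O(\eps\omega)$.

The space $\cP_D(V)$ is closed under complex conjugation. So the projection of $T-\eps I_{h_1}I_{h_2}I_{h_3}$ on it has norm $O(\eps\omega)$. Since $D\ge3$, the product $I_{h_1}I_{h_2}I_{h_3}$ is its own projection.
\end{proof}

\begin{remark}
The cosine of the phase is no easier to estimate than $T$. Fix the $h_i$ and let $n\to\infty$ with $M=o(n^2)$. The $E_{h_i}$ converge, in law and in moments, to independent standard complex Gaussian variables. In the Gaussian $L^2$ space, $\cos\phi=T/|E^\tau|$ is a limit of functions $QT$, with $Q$ a polynomial in the three intensities $I_{h_i}$. For each fixed $Q$, Theorem~\ref{thm.orth} shows that the projection of $QT$ on $\cP_D(V)$ tends to zero, because $N^3\eps\le n^{-1/4}$. Hence the projection of $\cos\phi$ tends to zero as well.
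\end{remark}

\section{Many observables}\label{sec.many}

We now construct a sequence of formulas, one for each complete graph. The triangle gives the formula of Example~\ref{ex.KH}.

Fix $h_1,h_2,h_3$, a norm on $\bR^d$ and an integer $t\ge3$. Constants in this section may depend on these data, and $n$ is sufficiently large. Let
\[
V=\{v\in\bZ^d:0<|v|\le R\},\qquad M=|V|\ge n^2,\qquad e=\binom t2,\qquad\ell=\binom{t-1}2 .
\]
Put $h_a=0$ for $3<a\le t$, and let $\Lambda$ be the set of ordered pairs $(a,b)$ of distinct elements of $\{1,\dots,t\}$.

A \emph{flow} is an array $(u_{ab})_{(a,b)\in\Lambda}$ of vectors in $\bZ^d$ with $u_{ba}=-u_{ab}$ and $\sum_bu_{ab}=h_a$ for every $a$. For $B\subset\Lambda$ write $u(B)=\sum_{(a,b)\in B}u_{ab}$. Call $B$ \emph{null} if $u(B)=0$ for every flow. Call a flow \emph{generic} if $u(B)\ne0$ whenever $B$ is not null. Let $\cF$ be the set of generic flows with all entries in $V$, and define
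\begin{equation}\label{e.F}
F=\frac{n^{\ell+1/2}}{2|\cF|}\sum_{u\in\cF}\ \prod_{a<b}\,(I_{u_{ab}}-1).
\end{equation}

\begin{thm}\label{thm.many}
The polynomial $F$, which has degree $\binom t2$, satisfies
\[
\|F-T\|^2=O\Bigl(\frac1n+\frac{n^2}M+n\Bigl(\frac{n^2}M\Bigr)^{\ell}\,\Bigr).
\]
\end{thm}

Part (3) of Theorem~\ref{thm.main} follows by taking the least $t\ge3$ with $\ell>1/\delta$.

The proof rests on two combinatorial lemmas. They play the role that the adjacency lemma plays in \cite[Lemma 2.2]{BR}: they single out the true structure and its mirror image.

Let $Z$ be the space of real antisymmetric arrays $(u_{ab})$ with all row sums zero. It has dimension $\ell$. For a null set $B$, the linear form $u(B)$ vanishes on $Z$. We use the standard fact that a form $\sum_{a<b}y_{ab}u_{ab}$ vanishes on $Z$ if and only if $y_{ab}=\varphi_a-\varphi_b$ for some $\varphi\in\bR^t$. A subset of $\Lambda$ is \emph{admissible} if it never contains both $(a,b)$ and $(b,a)$. A partition of $\Lambda$ is admissible if all its blocks are.

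\begin{lem}\label{lem.cuts}
(a) Let $B$ be nonempty and admissible, and suppose that $u(B)$ vanishes on $Z$. Then $B=U\times U^c$ for a nonempty proper subset $U$ of $\{1,\dots,t\}$. If $B$ is null, then $U$ contains all or none of $1,2,3$, and in particular $|B|\ge3$.

(b) Suppose that the nonempty sets $U_i\times U_i^c$ are pairwise disjoint. Then either the $U_i$ are pairwise disjoint or their complements are.
\end{lem}

\begin{proof}
(a) We have $1_B(a,b)-1_B(b,a)=\varphi_a-\varphi_b$ for some $\varphi$, which is not constant. All these differences lie in $\{0,\pm1\}$, so $\varphi$ takes two values. Let $U$ be the set where it takes the larger one. Then $B=U\times U^c$, and $u(B)=\sum_{a\in U}h_a$ for every flow. No sum of one or two of $h_1,h_2,h_3$ is zero.

(b) The hypothesis says that any two of the $U_i$ are disjoint or cover $\{1,\dots,t\}$. If every two cover, the complements are pairwise disjoint. Otherwise we may assume that $U_1,U_2$ do not cover, so they are disjoint.

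Suppose that a third set $U_i$ meets $U_1$. Then it contains $U_1^c$, so it meets $U_2$ and contains $U_2^c$ too. This is impossible, since $U_1^c\cup U_2^c$ is everything. So each further $U_i$ misses $U_1$, and likewise $U_2$. Two such sets cannot cover, so they are disjoint.
\end{proof}

For an admissible partition $\pi$, let $p$ be the number of null blocks and $q$ the number of other blocks. Let $\rho$ be the rank of the forms $u(B)$, $B\in\pi$, on $Z$. Transposing all pairs does not change these numbers, and it replaces $U\times U^c$ by $U^c\times U$.

\begin{lem}\label{lem.part}
(a) If $\rho=0$, then $\pi$ is the partition of $\Lambda$ into rows or the partition into columns.

(b) We have $2p+q-2\rho\le2t-3$, unless all blocks are singletons. In that case $\rho=\ell$ and $2p+q-2\rho=2t-2$.
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem.cuts}, after a transposition if necessary, the blocks are $U_i\times U_i^c$ with the $U_i$ pairwise disjoint. These blocks cover $\Lambda$ only if the $U_i$ are the $t$ singletons.

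\smallskip
(b) Write $[ab]$ for the block containing $(a,b)$. Let $\Gamma$ be the graph with vertex set $\pi$ and with an edge joining $[ab]$ to $[ba]$ for each $a<b$. It has no loops, and the valence of a block is its size. Let $g$ be the number of components that contain no null block. Let $q_0$ be the number of non-null blocks in the remaining components. Each of the $g$ components has at least two blocks, so $q-2g\ge q_0$.

Consider the space $Y$ of all $y\in\bR^\pi$ that vanish on the null blocks and satisfy $\sum_By_Bu(B)=0$ on $Z$. Its dimension is $q-\rho$. The second condition means that
\begin{equation}\label{e.pot}
y_{[ab]}-y_{[ba]}=\varphi_a-\varphi_b\qquad\text{for all }(a,b)\in\Lambda,
\end{equation}
for some $\varphi\in\bR^t$, which is unique up to a constant. Let $k\le t-1$ be the dimension of the space of $\varphi$ that occur, modulo constants. The $y$ for which $\varphi$ is constant are those that are constant on components, and they form a subspace of $Y$ of dimension $g$. Thus $q-\rho=g+k$, and
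\begin{equation}\label{e.X}
2p+q-2\rho=2p+2k-(q-2g)\le2p+2k-q_0 .
\end{equation}

First suppose that $p\ge2$. By Lemma~\ref{lem.cuts} we may assume that the null blocks are $U_i\times U_i^c$ with $U_1,\dots,U_p$ pairwise disjoint. Let $U_0$ be the complement of their union. If $a$ and $b$ lie in different sets among $U_1,\dots,U_p$, then $[ab]$ and $[ba]$ are both null, so $\varphi_a=\varphi_b$. We can therefore normalize $\varphi$ to vanish outside $U_0$, and $k\le|U_0|$. For $a\in U_0$ and $b\in U_1$, equation \eqref{e.pot} reads $\varphi_a=y_{[ab]}$, and $[ab]$ is adjacent to a null block. So $k\le q_0$ as well. Now \eqref{e.X} gives
\[
2p+q-2\rho\le2p+|U_0| .
\]
If $U_0$ contains $1,2,3$, then $p\le t-|U_0|$ and the right side is at most $2t-3$. Otherwise some $U_i$ contains $1,2,3$. Then $p\le t-|U_0|-2$ and the right side is at most $2t-4$.

Next suppose that $p\le1$. Every component has at least two blocks, hence a non-null one. The sum of $u(B)$ over the blocks of a component is identically zero, so every component has at least two non-null blocks. Thus $q_0\ge2p$, and \eqref{e.X} is at most $2k\le2t-2$.

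Equality requires that $k=t-1$ and that every component have exactly two non-null blocks. When $k=t-1$, every $\varphi$ occurs in \eqref{e.pot}. Then $\Gamma$ has no parallel edges, because two of them would impose a nontrivial relation $\varphi_a-\varphi_b=\varphi_{a'}-\varphi_{b'}$. A null block would therefore have size at most $2$, contrary to Lemma~\ref{lem.cuts}(a). So $p=0$, every component is a single edge, and all blocks are singletons. For this partition $q=2e$ and $\rho=\ell$, and $2e-2\ell=2t-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.many}]
We first check that $|\cF|$ is at least a constant times $M^\ell$. The $\ell$ entries $u_{ab}$ with $a<b<t$ can be chosen freely, and they determine the flow. If they have norm at most $R/2t$, then all entries have norm at most $R$. For a non-null set $B$, the equation $u(B)=0$ excludes only $O(M^{\ell-1})$ of these choices. Singletons are not null, so the entries of a generic flow are nonzero. This gives the required bound.

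Expand each product in \eqref{e.F} by \eqref{e.sort}, with $\Lambda$ as the index set. For a generic flow, the blocks with sum zero are exactly the null blocks. Hence $F=\sum_\pi F_\pi$, summed over admissible partitions, where
\[
F_\pi=\frac{n^{\ell+1/2-e}}{2|\cF|}\,(n)_{p+q}\,n^{-q/2}\sum_{u\in\cF}W_{\beta(\pi,u)}
\]
and $\beta(\pi,u)$ is the multiset of the $u(B)$ over the non-null blocks.

For the partition into rows, $p=t-3$, $q=3$ and $\beta(\pi,u)=\tau$ for every $u$. Since $e-\ell=t-1$, we get $F_\pi=W_\tau/(2\theta_t)$. The columns give the complex conjugate. By \eqref{e.triplet}, the sum of these two terms is within $O(\eps)$ of $T$.

Let $\pi$ be any other admissible partition, and fix $u\in\cF$. A flow $u'$ with $\beta(\pi,u')=\beta(\pi,u)$ has its values $u'(B)$ prescribed, up to $q!$ possibilities. The common kernel of the forms $u(B)$ on $Z$ has dimension $\ell-\rho$, so it projects injectively to some $\ell-\rho$ of the coordinates. The corresponding entries of $u'$, together with the values $u'(B)$, determine $u'$. There are thus at most $q!\,M^{\ell-\rho}$ such $u'$ in $\cF$. By the orthogonality of the $W_\beta$,
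\begin{equation}\label{e.Fpi}
\|F_\pi\|^2=O\Bigl(n^{3-2t+2p+q}\,\frac{M^{\ell-\rho}}{|\cF|}\Bigr)
=O\Bigl(n^{(2p+q-2\rho)-(2t-3)}\Bigl(\frac{n^2}M\Bigr)^{\rho}\,\Bigr).
\end{equation}
By Lemma~\ref{lem.part}, this is $O(n(n^2/M)^\ell)$ for the partition into singletons and $O(n^2/M)$ for all the others. The number of partitions depends only on $t$.
\end{proof}

\section{Noisy data and exact formulas}\label{sec.noise}

\begin{remark}
Noise cannot lower the error of the best polynomial formula. Suppose that the data are the intensities plus independent errors with finite moments, or Poisson counts with means proportional to the intensities. For a polynomial $f$ of degree $D$ in the data, the conditional expectation of $f$ given the atoms lies in $\cP_D(V)$. By Jensen's inequality its mean square error is no larger than that of $f$.
\end{remark}

\begin{remark}
Theorem~\ref{thm.many} survives noise of constant size. Replace $I_v$ in \eqref{e.F} by $I_v+Z_v$. Here the $Z_v=Z_{-v}$ are real, have mean zero and variance at most $\sigma^2$, and are independent of the atoms and, for different pairs $\pm v$, of each other. The entries of a generic flow are distinct, by Lemma~\ref{lem.cuts}(a).

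Expand the product, and consider the terms in which a given nonempty set of pairs $\{a,b\}$ carries the noise. Sort them by the partition of the rest of $\Lambda$, and complete this to a partition $\pi$ of $\Lambda$ by singletons. The terms belonging to $u$ and $u'$ are orthogonal unless $\beta(\pi,u)=\beta(\pi,u')$. So \eqref{e.Fpi} still holds, with a constant depending on $\sigma$. Since $\pi$ has singletons, it is neither the row nor the column partition. The error bound of the theorem is therefore unchanged.
\end{remark}

\begin{remark}\label{rem.exact}
Far fewer than $n^2$ intensities can determine $T$. Let $h_1,h_2$ be linearly independent. By \cite[Theorem 6.1]{BR}, the intensities $I_{ah_1+bh_2}$ with $|a|\le n^2$ and $b\in\{0,1\}$ generate a field that contains $T$ and has transcendence degree $2n-2$. Choose a transcendence basis among these generators. Its members are rational functions of degree $O(n^3)$ in $2n-2$ variables. By B\'ezout's theorem, the field has degree $n^{O(n)}$ over the subfield they generate. Each further generator that is needed at least doubles the subfield.

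Hence there is a set $V$ of $O(n\log n)$ vectors whose intensities determine $T$ almost surely, by an exact rational formula. For this same set, Theorem~\ref{thm.main} shows that every polynomial of degree up to a constant times $(n/\log n)^{1/12}$ explains only a fraction $O(1/n)$ of the variance of $T$.
\end{remark}

\end{document}
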